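\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\title{The failure of mass control in the regularisation of closed currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mycor}{Corollary}
\newtheorem{myrem}{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\d{\partial}
\def\dbar{\overline{\partial}}
\def\idd{i\partial\overline{\partial}}
\begin{document}
\maketitle

\begin{abstract}
Demailly's regularisation theorem approximates a closed current $T\ge\gamma$, with $\gamma$ continuous, at the cost of a small loss $\varepsilon$ of positivity. We show that the Monge-Amp\`ere masses of the approximants cannot be controlled in terms of $\varepsilon$. On a Hopf manifold of any dimension at least three, we construct $T$ and $\gamma$ for which \emph{every} regularisation has masses growing faster than a prescribed function of $1/\varepsilon$. On the same manifolds, we prove a polylogarithmic bound when $\gamma$ is H\"older continuous and $T$ has zero Lelong numbers.
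\end{abstract}

\section{Introduction}
\paragraph{}
Many positivity arguments on a compact complex manifold begin by replacing a current with one that is easier to compute with. Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$, let $\gamma$ be a continuous real $(1,1)$-form, and let $T\ge\gamma$ be a closed $(1,1)$-current. By Demailly's theorem \cite{Dem92} (see also \cite{DP04}), $T$ is the weak limit of currents $T_m$ with analytic singularities in its Bott-Chern class such that

\medskip
(a) $T_m\ge\gamma-\varepsilon_m\omega$, where $\varepsilon_m>0$ tends to $0$;

(b) the Lelong numbers satisfy $\nu(T_m,\cdot)\le\nu(T,\cdot)$ and converge uniformly to $\nu(T,\cdot)$.
\medskip

\noindent Here analytic singularities means local potentials of the form $c\log\sum|g_j|^2+C^\infty$, with $c>0$ and $g_j$ holomorphic. We call any such sequence a \emph{regularisation} of $T$, and denote by $Z_m$ the polar set of $T_m$.

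In Morse inequalities and volume computations, the loss in (a) creates error terms. They disappear in the limit provided that

\medskip
(c) $\displaystyle\lim_{m\to\infty}\varepsilon_m\int_{X\smallsetminus Z_m}(T_m-\gamma+\varepsilon_m\omega)^k\wedge\omega^{n-k}=0$ for $1\le k\le n$.
\medskip

\noindent On a K\"ahler manifold these masses are bounded by Stokes' theorem, a fact used in \cite{Bou02}. In general one meets the following problem.

\paragraph{}
\textbf{Problem (mass control).} Can the regularisation be chosen so that the growth of its masses is under control, for instance so that (c) holds?

\paragraph{}
The question is raised for continuous $\gamma$ in the introduction of Popovici's paper \cite{Pop08}, whose subject was suggested by Demailly. Theorem 1.2 of that paper states a positive answer, with $\varepsilon_m=C/m$, under the extra assumption $d\gamma=0$. The answer is also positive when $X$ has the bounded mass property of \cite{GL22}, \cite{BGL}, that is, when $\int_X(\omega+\idd u)^n$ is bounded over all smooth $u$ with $\omega+\idd u>0$. This covers surfaces and Fujiki manifolds.

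Xia and Zhang \cite{XZ} recently showed that the bounded mass property fails on a Hopf threefold. This does not decide the problem, since one is free to choose the regularisation. For example, a current $T\ge-\omega$ with zero Lelong numbers is a limit of smooth forms $\ge-\omega$, so that $\varepsilon_m$ can be taken as small as (c) requires. A counter-example has to force large masses on all approximants at once. We construct one on the Hopf manifold
$$X_n:=(\C^n\smallsetminus\{0\})/\langle z\mapsto 2z\rangle,\qquad \omega:=\frac{\idd|z|^2}{|z|^2}.$$

\paragraph{}
\textbf{Theorem A.} Let $n\ge3$ and let $F:\,]0,1]\to\,]0,+\infty[$ be any non-increasing function. There exist a continuous real $(1,1)$-form $\gamma$ on $X_n$, smooth outside a smooth hypersurface, and a closed current $T\ge\gamma$ with zero Lelong numbers, with the following property. For every $0<\varepsilon\le1/384$ and every smooth form $T'$ in the Bott-Chern class of $T$ such that $T'\ge\gamma-\varepsilon\omega$, we have
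$$\int_{X_n}(T'-\gamma+\varepsilon\omega)^2\wedge\omega^{n-2}\ge F(\varepsilon).$$

\paragraph{}
By (b), any regularisation of this current consists of smooth forms. Hence the problem has a negative answer in every dimension $n\ge3$, and no other growth rate can replace the one in (c). The restriction on $n$ is optimal.

We borrow two ideas from \cite{XZ}: on a Hopf manifold the mass is governed by a Dirichlet energy along the elliptic fibres, and this energy can be produced by a well of small weight along the section $\{z_0=1\}$. Our new point is to give the well a floor that is a convex function of $\log|z|^2$ over a long range. This convexity is recorded in $\gamma$ by a uniformly small form, and it obliges every competing potential to have a deep well too. The construction is elementary and avoids the heat kernel of \cite{XZ}.

The next result shows that on $X_n$ the low regularity of $\gamma$ is necessary for such an example.

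\paragraph{}
\textbf{Theorem B.} Let $\gamma$ be a H\"older continuous real $(1,1)$-form on $X_n$ and let $T\ge\gamma$ be a closed current with zero Lelong numbers. For small $\varepsilon>0$ there are smooth forms $T_\varepsilon\ge\gamma-\varepsilon\omega$ in the class of $T$, converging weakly to $T$, such that
$$\int_{X_n}(T_\varepsilon-\gamma+\varepsilon\omega)^k\wedge\omega^{n-k}\le C|\log\varepsilon|^k,\qquad 1\le k\le n.$$

\paragraph{}
Let us state the limits of these results. Theorem A concerns general continuous $\gamma$. It gives no counter-example for closed $\gamma$, and it does not decide the conjecture of Demailly and P\u{a}un \cite{DP04} on nef classes. We do observe in Section 5 that the one-variable theorem used in \cite{Pop08} for the closed case is false as stated, so that this case seems to require another argument.

\section{Masses and fibre energy}
From now on $X=X_n$, with $n\ge3$ until the end of Section 4. Write $z=(z_0,\dots,z_{n-1})$ and
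$$t:=\log|z|^2,\qquad\alpha:=\idd t,\qquad\beta:=i\d t\wedge\dbar t.$$
The semi-positive forms $\alpha,\beta$ descend to $X$, and $\omega=\alpha+\beta$. The form $\alpha$ is the pull back of the Fubini-Study form by the elliptic fibration $X\to\P^{n-1}$. From $\alpha^n=0$, $\beta^2=0$ and $\idd\beta=-\alpha^2$, we get
\begin{equation}\label{eq:ddc}
\idd\omega^{n-1}=0,\qquad\idd\omega^{n-2}=-(n-2)\alpha^{n-1}.
\end{equation}

We will use two standard facts. First, the quasi-psh functions $u$ with $\idd u\ge-\omega$ and $\sup_Xu=0$ are uniformly bounded in $L^1(X)$ and have uniformly bounded Lelong numbers. Second, an inequality $\idd u\ge\eta$ with $\eta$ continuous is preserved by taking the maximum of two functions.

For a smooth real function $u$, define its fibre energy by
$$\cE(u):=\int_Xi\d u\wedge\dbar u\wedge\alpha^{n-1}.$$
The following is a variant of the mass identity of \cite{XZ}.

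\begin{mylem}\label{lem:mass}
There is a constant $C_0=C_0(n)$ with the following property. If $\eta$ is a continuous form with $-\omega\le\eta\le\omega$, and $u$ is smooth with $\Theta:=\eta+\idd u\ge0$, then
$$\Big|\int_X\Theta^2\wedge\omega^{n-2}-(n-2)\cE(u)\Big|\le C_0.$$
\end{mylem}
\begin{proof}
By Stokes' theorem and \eqref{eq:ddc},
$$\int_X(\idd u)^2\wedge\omega^{n-2}=-(n-2)\int_Xu\,\idd u\wedge\alpha^{n-1}=(n-2)\cE(u).$$
We have $\Theta^2-(\idd u)^2=2\Theta\wedge\eta-\eta^2$. The contribution of $\eta^2$ is bounded. Since $\Theta\ge0$, \eqref{eq:ddc} gives
$$\Big|\int_X\Theta\wedge\eta\wedge\omega^{n-2}\Big|\le\int_X\Theta\wedge\omega^{n-1}=\int_X\eta\wedge\omega^{n-1}\le\int_X\omega^n.\qedhere$$
\end{proof}

Let $H:=\{z_0=0\}\subset X$. Outside $H$ we write $z=z_0(1,\xi)$ with $\xi\in\C^{n-1}$, and we set
$$x:=\log|\xi|^2,\qquad s:=\log\frac{|z_0|^2}{|z|^2}=-\log(1+e^x).$$
These functions are well defined on $X\smallsetminus H$, and we put $s=-\infty$ on $H$. The open set
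$$\Omega:=\{z\in\C^n;\ |z_0-1|<1/3\}$$
injects into $X$. We identify it with its image, so that $z_0$ and $t$ are functions on $\Omega$, and we use $(z_0,\xi)$ as coordinates there.

For a function $u$ on $X$, denote by $\mu_u(z_0,x)$ the mean of $u(z_0,\cdot)$ over the sphere $|\xi|^2=e^x$. The next lemma says that a deep well costs energy.

\begin{mylem}\label{lem:energy}
There are constants $c_1,C_1>0$, depending only on $n$, with the following property. Let $u$ be smooth with $\idd u\ge-\omega$ and $\sup_Xu=0$. Let $0<r<1/8$ and $M\ge C_1$. Assume that $\mu_u(z_0,x)\le-M$ whenever $|z_0-1|=r$ and $-1\le x\le0$. Then
$$\cE(u)\ge c_1\frac{M^2}{\log(1/r)}.$$
\end{mylem}
\begin{proof}
On $\Omega$ we have $\alpha=\idd\log(1+|\xi|^2)$, so $\alpha^{n-1}$ is a unitarily invariant volume form in $\xi$. Thus
$$i\d u\wedge\dbar u\wedge\alpha^{n-1}=\Big|\frac{\d u}{\d z_0}\Big|^2\,i\,dz_0\wedge d\bar z_0\wedge\alpha^{n-1}.$$
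Let $m(\rho)$ be the mean of $u$ over $\{|z_0-1|=\rho\}\times\{-1\le x\le0\}$, for the product of arc length and $\alpha^{n-1}$. The Cauchy-Schwarz inequality gives
$$\cE(u)\ge c\int_0^{1/3}m'(\rho)^2\rho\,d\rho$$
with $c=c(n)>0$. By the uniform $L^1$ bound, there is $R\in[1/8,1/4]$ such that $m(R)\ge-C_1/2$, for a suitable $C_1=C_1(n)$. By assumption $m(r)\le-M$. Hence
$$\frac{M^2}{4}\le\Big(\int_r^Rm'(\rho)\,d\rho\Big)^2\le\log\frac1r\int_r^Rm'(\rho)^2\rho\,d\rho.\qedhere$$
\end{proof}

The depth of the well will come from convexity in $x$. Let $v:=\sum_j\xi_j\,\d/\d\xi_j$ be the radial vector field on $\Omega$. For a real $(1,1)$-form $\eta$, let $\eta(v)$ be the value on $v$ of the associated Hermitian form. Then
\begin{equation}\label{eq:v}
\alpha(v)=\frac{e^x}{(1+e^x)^2},\qquad\beta(v)=\frac{e^{2x}}{(1+e^x)^2},\qquad\omega(v)=\frac{e^x}{1+e^x}\le1.
\end{equation}
Restricting a smooth function $u$ to the complex lines through $\xi=0$ and averaging, we find
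\begin{equation}\label{eq:mu}
\frac{\d^2\mu_u}{\d x^2}=\mu_{(\idd u)(v)},\qquad\lim_{x\to-\infty}\frac{\d\mu_u}{\d x}=0.
\end{equation}

\section{A potential with a long thin well}
In the following construction, it is essential that the bound in (1) does not depend on the length $L$.

\begin{myprop}\label{prop:well}
There is an absolute constant $C_2\ge1$ with the following property. Let $3\le a<L$ and $r:=\exp(-12C_2L^3)$. Then there exist a continuous function $\varphi$ and a smooth real $(1,1)$-form $p$ on $X$ such that

{\rm(1)} $\idd\varphi\ge p$ and $-5\omega\le p\le\omega$ on $X$;

{\rm(2)} $p=-5\omega$ on $\{x\le a-1\}$, and $p=0$ on $\{x\ge6L\}\cup H$;

{\rm(3)} $p(v)\ge1/2$ on the compact set $K:=\{z\in\Omega;\ |z_0-1|\le r,\ a\le x\le L\}$.
\end{myprop}
\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $]-\infty,1/8]$ and to $0$ on $[1/4,+\infty[$. Put
$$g(z_0):=\chi(|z_0-1|)\log|z_0-1|^2\le0.$$
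Choose $C_2\ge1$ such that $\idd g\ge-C_2\,i\,dz_0\wedge d\bar z_0$, and set $\kappa:=1/(4C_2L)$. We have $dz_0/z_0=\d s+\d t$, and $|z_0|^2<2$ on $\Omega$. Therefore
\begin{equation}\label{eq:g}
\idd(\kappa g)\ge-\frac1L\,(i\d s\wedge\dbar s+\beta)\quad\text{on }\Omega.
\end{equation}

The floor of the well is given by
$$\psi(t):=\begin{cases}-4L^2,&t\le0,\\ t^2/2-4L^2,&0\le t\le2L,\\-(4L-t)^2/2,&2L\le t\le4L,\\0,&t\ge4L.\end{cases}$$
This function is $C^{1,1}$ and non-decreasing, with $\psi''\ge-1$. Hence
\begin{equation}\label{eq:psi}
\idd\psi(t)=\psi''(t)\beta+\psi'(t)\alpha\ge-\beta\quad\text{on }\Omega.
\end{equation}
Define $\varphi_1:=\max(\kappa g,\psi(t))$ on $\Omega$. It is continuous, and it vanishes outside the compact set $\{|z_0-1|\le1/4,\ t\le4L\}\subset\Omega$. We extend it by zero to $X$. On that compact set,
$$s\ge\log(9/16)-4L>-5L.$$
By \eqref{eq:g} and \eqref{eq:psi},
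$$\idd\varphi_1\ge-2\beta-\frac1L\,i\d s\wedge\dbar s\quad\text{on }\Omega.$$

The form $i\d s\wedge\dbar s$ is unbounded near $H$. We compensate for it with the $C^{1,1}$ function
$$\varphi_2:=\frac1{2L}\max(s+5L,0)^2.$$
Since $s\le0$, and $\idd s=-\alpha$ outside $H$, we have
$$\idd\varphi_2\ge\frac1L\,i\d s\wedge\dbar s-5\alpha\quad\text{on }\{s>-5L\},$$
and $\idd\varphi_2\ge-5\alpha$ on $X$. So $\varphi:=\varphi_1+\varphi_2$ satisfies
\begin{equation}\label{eq:global}
\idd\varphi\ge-5\omega\ \text{ on }X,\qquad\varphi=0\ \text{ on }\{s\le-5L\}.
\end{equation}

There is a better bound on the open set
$$W:=\{z\in\Omega;\ |z_0-1|<\exp(-8C_2L^3),\ 0<t<2L\}\subset\{s>-5L\}.$$
Indeed, $\kappa g<-4L^2\le\psi(t)$ on $W$, so $\varphi_1=t^2/2-4L^2$ there. Consequently
\begin{equation}\label{eq:W}
\idd\varphi\ge\beta-5\alpha=6\beta-5\omega\quad\text{on }W.
\end{equation}
On $K$ we have $|t-x|<1$, so $K\subset W$.

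Choose smooth functions $\theta_1,\theta_2:X\to[0,1]$ as follows. The function $\theta_1$ equals $1$ on $K$ and has compact support in $W\cap\{x>a-1\}$. The function $\theta_2$ equals $1$ on $\{s\ge-5L-1\}$ and $0$ on $\{s\le-6L\}$. Define
$$p:=6\theta_1\beta-5\theta_2\omega.$$
The inequality $\idd\varphi\ge p$ holds on $W$ by \eqref{eq:W}, and outside the support of $\theta_1$ by \eqref{eq:global}. The bounds on $p$ and property (2) follow from the choice of $\theta_1,\theta_2$ and from $s=-\log(1+e^x)$. Finally, on $K$ we have $e^x>20$, and \eqref{eq:v} gives
$$p(v)=\beta(v)-5\alpha(v)=\frac{e^{2x}-5e^x}{(1+e^x)^2}\ge\frac12.\qedhere$$
\end{proof}

\section{Proof of Theorem A}
We superpose wells of rapidly increasing length. Set $\delta_j:=32^{-j}$ for $j\ge1$, and $a_1:=3$. Once $a_j$ is known, choose $L_j>a_j$ so large that
\begin{align}
\frac{\delta_j}{8}(L_j-a_j)^2-(a_j+1)(L_j+1)&\ge\frac{\delta_jL_j^2}{16}\ge C_1,\label{eq:L1}\\
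\frac{c_1\delta_j^2L_j}{3072\,C_2}-C_0&\ge F\Big(\frac{\delta_{j+1}}{12}\Big),\label{eq:L2}
\end{align}
and put $a_{j+1}:=6L_j$. Let $\varphi^{(j)},p_j,r_j,K_j$ be given by Proposition \ref{prop:well} for $(a_j,L_j)$. After subtracting a constant, we may assume that $\sup_X\varphi^{(j)}=0$. Define
$$\gamma:=\sum_{j\ge1}\delta_jp_j,\qquad\Phi:=\sum_{j\ge1}\delta_j\varphi^{(j)},\qquad T:=\idd\Phi.$$

\begin{mylem}\label{lem:gamma}
The form $\gamma$ is continuous on $X$, smooth outside $H$, and satisfies $-\frac5{31}\omega\le\gamma\le\frac1{31}\omega$. On $K_j$ we have $\gamma(v)\ge\delta_j/3$. The current $T$ satisfies $T\ge\gamma$ and has zero Lelong numbers.
\end{mylem}
\begin{proof}
By property (1), the series defining $\gamma$ converges uniformly and has the stated bounds. On a compact subset of $X\smallsetminus H$, property (2) gives $p_j=-5\omega$ for all large $j$, so $\gamma$ is smooth there.

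On $K_j$ we have $x\ge a_j\ge6L_l$ for $l<j$, so the forms $p_l$ with $l<j$ vanish. By (1), (3) and \eqref{eq:v},
$$\gamma(v)\ge\frac{\delta_j}2-5\sum_{l>j}\delta_l=\Big(\frac12-\frac5{31}\Big)\delta_j\ge\frac{\delta_j}3\quad\text{on }K_j.$$

The functions $\varphi^{(j)}$ are bounded in $L^1(X)$. Thus the decreasing series defining $\Phi$ converges in $L^1(X)$ to a quasi-psh function, and $T\ge\gamma$. Its partial sums are continuous, so for every $N$ the Lelong numbers of $\Phi$ are those of $\sum_{j>N}\delta_j\varphi^{(j)}$. The complex Hessian of this remainder is at least $-\delta_N\omega$. Hence the Lelong numbers of $\Phi$ are $O(\delta_N)$, and they vanish.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $0<\varepsilon\le1/384=\delta_1/12$, and choose $j$ with $\delta_{j+1}/12<\varepsilon\le\delta_j/12$. A smooth form $T'$ in the class of $T$ can be written $T'=\idd u$, with $u$ smooth and $\sup_Xu=0$. Assume that $T'\ge\gamma-\varepsilon\omega$. By Lemma \ref{lem:gamma},
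$$\idd u\ge-\omega\ \text{ on }X,\qquad(\idd u)(v)\ge\frac{\delta_j}4\ \text{ on }K_j.$$

Fix $z_0$ with $|z_0-1|\le r_j$, and write $\mu(x):=\mu_u(z_0,x)$. By \eqref{eq:v} and \eqref{eq:mu}, the first inequality gives $\mu'(x)\ge-\log(1+e^x)$. In particular $\mu'\ge-(a_j+1)$ for $x\le a_j$. The second inequality then gives
$$\mu'(x)\ge-(a_j+1)+\frac{\delta_j}4(x-a_j)\qquad\text{for }a_j\le x\le L_j.$$
We integrate and use $\mu(L_j)\le0$ together with \eqref{eq:L1}. For $-1\le x\le0$ this yields
$$\mu(x)\le(a_j+1)(L_j+1)-\frac{\delta_j}8(L_j-a_j)^2\le-\frac{\delta_jL_j^2}{16}.$$

Now Lemma \ref{lem:energy} applies with $M=\delta_jL_j^2/16$ and $\log(1/r_j)=12C_2L_j^3$. It gives
$$\cE(u)\ge c_1\frac{\delta_j^2L_j^4/256}{12C_2L_j^3}=\frac{c_1\delta_j^2L_j}{3072\,C_2}.$$
Apply Lemma \ref{lem:mass} with $\eta=\varepsilon\omega-\gamma$. By \eqref{eq:L2} and the monotonicity of $F$,
$$\int_X(T'-\gamma+\varepsilon\omega)^2\wedge\omega^{n-2}\ge\cE(u)-C_0\ge F\Big(\frac{\delta_{j+1}}{12}\Big)\ge F(\varepsilon).\qedhere$$
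\end{proof}

\begin{myrem}{\rm
The choice of the Hermitian metric plays no role. Suppose $A^{-1}\omega\le\omega'\le A\omega$ and $\idd u\ge\gamma-\varepsilon\omega'$, with $\varepsilon$ small. The proof above gives $\cE(u)-C_0\ge F(A\varepsilon)$. Lemma \ref{lem:mass} with $\eta=\varepsilon\omega'-\gamma$ then shows that the second mass, computed with $\omega'$, is at least $A^{2-n}F(A\varepsilon)$.
}\end{myrem}

We also obtain the conclusion of \cite{XZ} in every dimension $n\ge3$.

\begin{mycor}
For $n\ge3$, the manifold $X_n$ does not have the bounded mass property.
\end{mycor}
\begin{proof}
Take $F(\varepsilon)=1/\varepsilon$. By Demailly's theorem, there is a smooth $u$ with $\idd u\ge\gamma-\varepsilon\omega$ for each small $\varepsilon$. Put $\Theta:=\omega+\idd u\ge\idd u-\gamma+\varepsilon\omega\ge0$. Then $\omega+\idd(u/2)=(\omega+\Theta)/2$ is positive, and its total mass is at least $2^{-n}\int_X\Theta^2\wedge\omega^{n-2}\ge2^{-n}/\varepsilon$.
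\end{proof}

\section{Regular lower bounds and closed lower bounds}
We first prove Theorem B. The point is that one can average along the elliptic fibres without any loss coming from curvature.

\begin{proof}[Proof of Theorem B]
Write $T=\theta+\idd\Phi$ with $\theta$ smooth, and let $0<\rho<1/4$. Constants below are independent of $\rho$. Since $T$ has zero Lelong numbers, Demailly's theorem provides a smooth $u$ with
$$\theta+\idd u\ge\gamma-\rho\omega,\qquad\|u-\Phi\|_{L^1}\le\rho.$$
In particular $\idd u\ge-(A-1)\omega$ for some constant $A>1$.

The elliptic curve $E:=\C/(\Z\log2+2\pi i\Z)$ acts on $X$ by $\tau_w(z)=e^wz$, preserving $\omega$. Let $u_\rho$ be the mean of $u\circ\tau_w$ over $|w|<\rho$, and let $\bar u$ be its mean over $E$. Both are smooth, and $u_\rho\to\Phi$ in $L^1$ as $\rho\to0$. If $\lambda\in\,]0,1]$ is a H\"older exponent of $\gamma$, then
\begin{equation}\label{eq:loss}
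\theta+\idd u_\rho\ge\gamma-C_3\rho^\lambda\omega.
\end{equation}

For each $z$, the Laplacian of $w\mapsto u(\tau_wz)$ is uniformly bounded below and has integral zero, so it is bounded in $L^1(E)$. The Green function of $E$, averaged over discs of radius $\rho$, is $O(|\log\rho|)$ uniformly. Green's formula therefore gives
$$\|u_\rho-\bar u\|_{L^\infty}\le C|\log\rho|.$$

Put $\Theta_1:=A\omega+\idd u_\rho\ge\omega$ and $\Theta_0:=A\omega+\idd\bar u\ge\omega$, and set
$$M_{k,l}:=\int_X\Theta_1^k\wedge\Theta_0^l\wedge\omega^{n-k-l}.$$
The function $\bar u$ comes from $\P^{n-1}$. In the expansion of $M_{0,l}$, only the terms with exactly one factor $\beta$ survive. Integration along the fibres turns them into intersection numbers on $\P^{n-1}$, so $M_{0,l}$ does not depend on $u$.

Take a finite partition of unity subordinate to coordinate balls, and let $\chi$ be one of its functions. On the corresponding ball choose a constant K\"ahler form $\sigma\ge A\omega$. The closed forms $S_1:=\sigma+\idd u_\rho$ and $S_0:=\sigma+\idd\bar u$ satisfy $\Theta_i\le S_i\le C\Theta_i$ for $i=0,1$. For $k\ge1$ and $R:=S_1^{k-1}\wedge S_0^l\wedge\sigma^{n-k-l}$, Stokes' theorem gives
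$$\int\chi\,S_1\wedge R=\int\chi\,S_0\wedge R+\int(u_\rho-\bar u)\,\idd\chi\wedge R.$$
Summing over the partition, as in the Chern-Levine-Nirenberg inequality, we obtain
$$M_{k,l}\le CM_{k-1,l+1}+C|\log\rho|\,M_{k-1,l}.$$
By induction, $M_{k,l}\le C|\log\rho|^k$.

Choose $\rho$ with $C_3\rho^\lambda=\varepsilon$, and set $T_\varepsilon:=\theta+\idd u_\rho$. By \eqref{eq:loss}, $0\le T_\varepsilon-\gamma+\varepsilon\omega\le C\Theta_1$, and the theorem follows.
\end{proof}

We now turn to closed lower bounds, referring to the arXiv version of \cite{Pop08}. Its Theorem 1.2 is deduced from its Theorem 1.1. For a subharmonic function $\phi$ with zero Lelong numbers and a small disc $D$, the latter asserts the following. For all large $m$, there are $O(m)$ points $b_j\in D$, at mutual distances at least $c/m^2$, such that
$$I_m:=\int_D\Big|e^{mh}\prod_j(\zeta-b_j)\Big|^2e^{-2m\phi}\,d\lambda(\zeta)=o(m).$$
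Here $c>0$ and the holomorphic function $h$ are independent of $m$, and $d\lambda$ is the Lebesgue measure. This fails already for a radial function.

\begin{myprop}
Let $D=\{|\zeta|<1/4\}$ and $\phi(\zeta)=-(-\log|\zeta|)^{2/3}$. For any $h$, $c$ and points $b_j$ as above,
$$I_m\ge\exp\big(m^3/16-O(m\log m)\big).$$
\end{myprop}
\begin{proof}
The function $\phi$ is convex and increasing in $\log|\zeta|$, so it is subharmonic on the unit disc. Its Lelong numbers vanish.

Put $\rho:=\exp(-m^3/64)$. On $\{|\zeta|<\rho\}$ we have $e^{-2m\phi}\ge e^{m^3/8}$ and $|e^{mh}|\ge e^{-O(m)}$. At most one point $b_j$ lies in $\{|\zeta|<c/(2m^2)\}$. For large $m$, each of the others satisfies $|\zeta-b_j|\ge c/(4m^2)$ on $\{|\zeta|<\rho\}$. For any $b\in\C$, the integrals of $1$ and of $|\zeta-b|^2$ over this disc are both at least $\pi\rho^4/2$. Hence
$$I_m\ge\exp\big(m^3/8-m^3/16-O(m\log m)\big).\qedhere$$
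\end{proof}

\begin{myrem}{\rm
This proposition concerns only the method of \cite{Pop08}. We do not claim that its global theorems are false. We do not know whether (c) can be achieved on every compact complex manifold when $\gamma$ is closed, or when $\gamma$ is smooth.
}\end{myrem}

\end{document}
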